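\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cha}{char}
\newcommand\Q{{\bf Q}}
\newcommand\Z{{\bf Z}}
\newcommand\C{{\bf C}}
\newcommand\cS{\mathcal S}
\newcommand\aform[2]{\left<#1,#2\right>}

\begin{document}

\title[Descent of the local Weil representation]
{An elementary descent of the local Weil representation to a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cliff and McNeilly that the Weil
representation of $\Sp(2n,F)$, for a non-archimedean local field $F$ of odd
residue characteristic $p$, has a model over $\Q(\sqrt p,\sqrt{-p})$. The
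model is the fixed space of one explicit operator. Neither Galois cohomology
nor class field theory is used.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is a short proof that the Weil representation of $\Sp(2n,F)$ has a
model over the number field
$$K=\Q(\sqrt p,\sqrt{-p})=\Q(\sqrt p,i),\qquad i=\sqrt{-1}.$$
Here $F$ is any non-archimedean local field, of characteristic $0$ or $p$,
whose residue characteristic $p$ is odd.

The theorem is due to Cliff and McNeilly \cite{CM}, in response to a question
of Prasad \cite{P}; for finite fields see Gross \cite[\S13]{G}. Trias
\cite{T} has recently proved it again by an explicit descent. He also
determines minimal fields for the even and odd parts and treats $p=2$; we do
not consider these refinements.

Fix a non-trivial continuous character $\lambda$ of $F^+$, and let $E$ be the
field generated over $\Q$ by $i$ and the values of $\lambda$. Write the
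symplectic space $F^{2n}$ as a sum $X\oplus Y$ of maximal totally isotropic
subspaces. If $L$ is a subfield of $\C$, then $\cS(X,L)$ denotes the space of
compactly supported, locally constant functions $X\to L$. The Weil operators
$W_\lambda(g)$ of the Schr\"odinger model, normalized as by Ranga Rao
\cite{RR}, act on $\cS(X,\C)$ and preserve $\cS(X,E)$.

\begin{main}
There exists $\alpha\in\GL(\cS(X,E))$ such that $\cS(X,K)$ is stable under
$\alpha W_\lambda(g)\alpha^{-1}$ for every $g\in\Sp(2n,F)$. Thus the Weil
representation is realized over $K$.
\end{main}

The proof runs as follows. We choose a suitable auxiliary prime $\ell$, and
let $\eta$ be the automorphism of $E$ that fixes $i$ and raises the values of
$\lambda$ to the power $\ell^2$. In Section~3 we write down an element $u$ of
$E$ with
\begin{equation}
u\,\eta(u)\cdots\eta^{m-1}(u)=-1,\qquad m=(p-1)/2.\tag{I}
\end{equation}
We then define an additive operator $T$ on $\cS(X,E)$ by
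\begin{equation}
(T\phi)(x)=\begin{cases}
\eta\bigl(\phi(x/\ell)\bigr),&\text{if $\phi$ is even;}\\
u\,\eta\bigl(\phi(x/\ell)\bigr),&\text{if $\phi$ is odd.}
\end{cases}\tag{II}
\end{equation}
One change of variable shows that $T$ commutes with the Weil operators. By
(I), every $T$-orbit is finite, and a Vandermonde matrix then shows that the
functions fixed by $T$ span $\cS(X,E)$. These functions form the required
model.

The ideas of compensating for the Galois action by a dilation, and of
correcting the odd part by a solution of (I), come from \cite{CM}. Descent
data and a norm problem also underlie \cite[Theorem 7.1, Lemma 7.5]{T}. The
present proof is simpler in two respects. First, the single operator $T$ takes
the place of a cocycle on a profinite group and of the descent theorem needed
to split it. Similitudes, the comparison of measures for different characters,
and the multiplication rules for Weil operators are not needed. Second, we
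solve (I) by a formula, whereas \cite{CM} quotes its solvability for
$p\equiv1\bmod4$ from \cite[Lemma 24(2)]{CMS}. Apart from the integral formula
for $W_\lambda(g)$, we use only the Galois theory of cyclotomic fields and
Dirichlet's theorem on primes in arithmetic progressions.

We have not seen our formula for $u$ elsewhere, but its ingredients are
classical: Gauss's factorization of a cyclotomic polynomial over a quadratic
field, the sine product in Eisenstein's proof of quadratic reciprocity
\cite[Chapter I, Appendix]{S}, and Hilbert's Theorem 90. Related products of
sines attached to two primes occur in \cite{D} and \cite{A}. The averaging in
Section~5 is the usual proof of cyclic descent. Vandermonde matrices are used
in \cite{CP} to descend the even Weil representations of
${\rm SL}(2,{\bf F}_p)$.

\section{Preliminary remarks on roots of unity and Weil operators}

Since $\ker\lambda$ is open and $p^kt\to0$ for each $t\in F$, the values of
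$\lambda$ form a non-trivial group of $p$-power roots of unity. This group has
exponent $p$ if $\cha F=p$, and is divisible if $\cha F=0$. Let $E_k$ be the
field generated by $i$ and the $p^k$-th roots of unity. Then $E=E_1$ in the
first case and $E=\bigcup_{k\ge1}E_k$ in the second.

Dirichlet's theorem \cite[Chapter VI]{S} asserts that every invertible residue
class modulo a positive integer contains a prime. We may therefore fix a prime
$\ell\equiv3\bmod4$ which is a primitive root modulo $p^2$, and hence modulo
every $p^k$. Let $\eta$ be the automorphism of $E$ that fixes $i$ and raises
each $p$-power root of unity in $E$ to the power $\ell^2$. In particular,
$$\eta(\lambda(t))=\lambda(\ell^2t),\qquad t\in F.$$

\begin{lemma}\label{field}
The fixed field of $\eta$ is $K$.
\end{lemma}
\begin{proof}
Let $E_k\subseteq E$. The group $\Gal(E_k/\Q(i))\simeq(\Z/p^k\Z)^*$ is
generated by $\ell$, so $\eta$ generates its unique subgroup of index $2$. The
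fixed field of $\eta$ in $E_k$ is thus the unique quadratic extension of
$\Q(i)$ in $E_k$. This is $K$, because the quadratic Gauss sum is a square
root of $\pm p$ lying in $E_1$.
\end{proof}

We let $\Sp(2n,F)$ act on the right on $X\oplus Y$, and write
$$(x+y)g=(xa+yc)+(xb+yd),\qquad x\in X,\ y\in Y,$$
with $xa,yc\in X$ and $xb,yd\in Y$. By \cite[Lemma 3.2, Theorem 3.5]{RR}, the
Weil representation is the projective representation on $\cS(X,\C)$ given by
\begin{equation}\label{weil}
[W_\lambda(g)\phi](x)
=\int_{Y/\ker c}\lambda\bigl(Q_g(x,y)\bigr)\,\phi(xa+yc)\,d\mu_g(y),
\end{equation}
where $\mu_g$ is a Haar measure and
$$Q_g(x,y)=\tfrac12\aform{xa}{xb}+\aform{yc}{xb}+\tfrac12\aform{yc}{yd}.$$
All we need to know about $Q_g$ is that $Q_g(tx,ty)=t^2Q_g(x,y)$ for $t\in F$.

All we need to know about $\mu_g$ is that compact open sets have volume in
$K$. This is immediate from its definition \cite[\S3.3]{RR}: in suitable
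linear coordinates, $\mu_g$ is a product of self-dual measures on $F$,
multiplied by the square root of the absolute value of a determinant. So a
lattice has volume an integral power of $\sqrt p$, and every compact open set
is a finite disjoint union of cosets of some lattice.

As $c$ is injective on $Y/\ker c$, the integrand in (\ref{weil}) is locally
constant of compact support. The integral is therefore a finite $K$-linear
combination of values of the integrand. It follows that $W_\lambda(g)$
preserves $\cS(X,E)$, and that for $\phi\in\cS(X,E)$ any $K$-automorphism of
$E$ may be passed under the integral sign.

\section{The Norm Equation}

Recall that $m=(p-1)/2$; this is the order of $\eta$ on $E_1$.

\begin{lemma}\label{norm}
There exists $u\in E_1$ such that $\prod_{j=0}^{m-1}\eta^j(u)=-1$.
\end{lemma}
\begin{proof}
Let $\xi$ and $\omega$ be roots of unity of orders $p$ and $\ell$. We work in
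the abelian extension $\Q(i,\xi,\omega)$ of $\Q(i)$, with the automorphisms
$$\sigma:(\xi,\omega)\mapsto(\xi^\ell,\omega),\qquad
\tau:(\xi,\omega)\mapsto(\xi,\omega^{-1}).$$
Note that $\sigma^m(\xi)=\xi^{-1}$, and that $\sigma^2$ agrees with $\eta$ on
$E_1=\Q(i,\xi)$. Let $R$ be the set of non-zero squares modulo $\ell$. Since
$\ell\equiv3\bmod4$, the cardinality of $R$ is odd and $-R$ is the set of
non-squares. Put
$$f=\prod_{r\in R}(\xi\omega^r-\xi^{-1}\omega^{-r}),\qquad
h=\prod_{j=0}^{m-1}\sigma^j(f),\qquad w=-f\,\sigma(f).$$
We claim that
\begin{equation}\label{u}
u=w\,\frac{\sigma^2(h+i)}{h+i}
\end{equation}
has the required properties. The denominator is non-zero because
$i\notin\Q(\xi,\omega)$.

Comparing factors gives the first of the identities
\begin{equation}\label{f}
\tau(f)=-\sigma^m(f),\qquad
f\,\tau(f)=\frac{\xi^\ell-\xi^{-\ell}}{\xi-\xi^{-1}}
=\frac{\sigma(\xi-\xi^{-1})}{\xi-\xi^{-1}},
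\end{equation}
and the second follows from
$\prod_{r\bmod\ell}(\xi\omega^r-\xi^{-1}\omega^{-r})=\xi^\ell-\xi^{-\ell}$.
By the second identity, the product $h\,\tau(h)$ telescopes:
$$h\,\tau(h)=\frac{\sigma^m(\xi-\xi^{-1})}{\xi-\xi^{-1}}=-1.$$
By the first, $\tau(h)=(-1)^m\sigma^m(h)$. Since $\sigma^{2m}=1$, the
quotients in (\ref{u}) cancel in the product below, and we obtain
$$\prod_{j=0}^{m-1}\sigma^{2j}(u)=\prod_{j=0}^{m-1}\sigma^{2j}(w)
=(-1)^m\,h\,\sigma^m(h)=h\,\tau(h)=-1.$$

It remains to see that $u\in E_1$. The automorphisms $\omega\mapsto\omega^r$,
$r\in R$, of $E_1(\omega)$ over $E_1$ fix $f$, and hence fix $u$. Together
with $\tau$ they generate $\Gal(E_1(\omega)/E_1)$, so it suffices to show that
$\tau(u)=u$. By (\ref{f}) we have $\sigma(h)/h=\sigma^m(f)/f=-\tau(f)/f$.
Multiplying this equation by its image under $\sigma$ gives
$\sigma^2(h)/h=\tau(w)/w$. Also $\tau(h+i)=-1/h+i=i(h+i)/h$. Therefore
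$$\tau(u)=\tau(w)\,\frac{h}{\sigma^2(h)}\,\frac{\sigma^2(h+i)}{h+i}=u,$$
as required.
\end{proof}

\section{Action of Galois and Dilations}

\begin{lemma}\label{dilation}
Let $s$ be an integer prime to $p$, and let $\theta$ be a $K$-automorphism of
$E$ with $\theta(\lambda(t))=\lambda(s^2t)$ for all $t\in F$. Then the
operator $D$ on $\cS(X,E)$ given by $(D\phi)(x)=\theta(\phi(x/s))$ commutes
with every $W_\lambda(g)$.
\end{lemma}
\begin{proof}
Passing $\theta$ under the integral sign in (\ref{weil}), we find
\begin{align*}
[DW_\lambda(g)\phi](x)
&=\int\lambda\bigl(s^2Q_g(x/s,y)\bigr)\,
  \theta\bigl(\phi(xa/s+yc)\bigr)\,d\mu_g(y)\\
&=\int\lambda\bigl(Q_g(x,sy)\bigr)\,(D\phi)(xa+syc)\,d\mu_g(y).
\end{align*}
Since $s$ is a unit of the ring of integers of $F$, the substitution
$y\mapsto y/s$ preserves $\mu_g$. It turns the last integral into
$[W_\lambda(g)D\phi](x)$.
\end{proof}

Take $u$ as in Lemma~\ref{norm}. The space $\cS(X,E)$ is the direct sum of its
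subspaces of even and of odd functions, so (II) defines an additive operator
$T$ on it. This operator preserves parity and is semilinear:
$T(z\phi)=\eta(z)T\phi$ for $z\in E$.

\begin{prop}\label{commute}
The operator $T$ commutes with every $W_\lambda(g)$.
\end{prop}
\begin{proof}
Lemma~\ref{dilation} with $(s,\theta)=(-1,1)$ shows that $W_\lambda(g)$
preserves parity. On the functions of either parity, $T$ is a scalar multiple
of the operator $D$ attached to $(s,\theta)=(\ell,\eta)$. As $W_\lambda(g)$ is
$E$-linear, the lemma applies again.
\end{proof}

\section{The Fixed Functions}

\begin{prop}\label{span}
The functions fixed by $T$ span $\cS(X,E)$ over $E$.
\end{prop}
\begin{proof}
It is enough to show that an even or odd function $\phi\in\cS(X,E)$ lies in
their span. Choose $k\ge1$ so that $E_k\subseteq E$, the values of $\phi$ lie
in $E_k$, and
$$\phi(tx)=\phi(x)\quad\text{for all $x\in X$ and all integers }
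t\equiv1\bmod p^k.$$
If $\cha F=p$, we may take $k=1$. If $\cha F=0$, any large $k$ will do:
$\phi$ takes finitely many values, is supported in a lattice $\Lambda$, and is
constant on the cosets of $p^k\Lambda$ for large $k$.

Set $N=p^{k-1}m$. Then $\ell$ has order $2N$ modulo $p^k$, so
$\ell^N\equiv-1\bmod p^k$ and $\eta$ has order $N$ on $E_k$. Hence
$$\eta^N\bigl(\phi(x/\ell^N)\bigr)=\phi(-x).$$
If $\phi$ is even, this says that $T^N\phi=\phi$. If $\phi$ is odd, we reach
the same conclusion by Lemma~\ref{norm}:
$$(T^N\phi)(x)=\Bigl(\prod_{j=0}^{N-1}\eta^j(u)\Bigr)\phi(-x)
=(-1)^{p^{k-1}}\phi(-x)=\phi(x).$$

Let $\zeta$ be a root of unity of order $p^k$. Since $T^N$ fixes each
$\zeta^r\phi$, the functions
$$\psi_r=\sum_{j=0}^{N-1}T^j(\zeta^r\phi)
=\sum_{j=0}^{N-1}\eta^j(\zeta)^r\,T^j\phi,\qquad 0\le r<N,$$
are fixed by $T$. The numbers $\eta^j(\zeta)$, $0\le j<N$, are distinct, so
the Vandermonde matrix $\bigl(\eta^j(\zeta)^r\bigr)$ is invertible over $E$.
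Thus $\phi=T^0\phi$ is an $E$-linear combination of the $\psi_r$.
\end{proof}

\section{Proof of the Main Theorem}

By Proposition~\ref{span}, $\cS(X,E)$ has an $E$-basis $\mathcal B$ consisting
of functions fixed by $T$. The operator $T$ acts on coordinates in this basis
by $\eta$. By Lemma~\ref{field}, its fixed space $\mathcal V_0$ is therefore
the $K$-span of $\mathcal B$. By Proposition~\ref{commute}, $\mathcal V_0$ is
stable under every $W_\lambda(g)$.

A compactly supported, locally constant function is a finite linear
combination of characteristic functions of compact open sets. Hence a
$\Q$-basis $\mathcal B'$ of $\cS(X,\Q)$ is an $L$-basis of $\cS(X,L)$ for
every subfield $L$ of $\C$. In particular, $\mathcal B$ and $\mathcal B'$ are
two bases of $\cS(X,E)$, and some $\alpha\in\GL(\cS(X,E))$ carries
$\mathcal B$ onto $\mathcal B'$. Then $\alpha(\mathcal V_0)=\cS(X,K)$, so
$\cS(X,K)$ is stable under all the operators
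$\alpha W_\lambda(g)\alpha^{-1}$. Finally, $\alpha$ extends to an automorphism
of $\cS(X,\C)=\C\otimes_E\cS(X,E)$, and $\cS(X,\C)=\C\otimes_K\cS(X,K)$. These
operators thus give a model of the Weil representation over
$K=\Q(\sqrt p,\sqrt{-p})$.\qed

\end{document}
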